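\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\addtokomafont{disposition}{\rmfamily}
\swapnumbers
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[satz]{Definition}
\newtheorem{bem}[satz]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\FF}{\mathcal{F}}
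\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}

\title{Stability of a Non--Flat Generalized Ricci Soliton on $\Spin(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that $\Spin(N)$, for $N=n(n+1)/2$ and $n\geq12$, carries a strictly
stable steady generalized Ricci soliton. These appear to be the first simply
connected attractors of the generalized Ricci flow with nonzero torsion. The
Bismut-flat metric of a compact simple Lie group, by contrast, is always
dynamically unstable.

\medskip
\noindent\textit{Mathematics Subject Classification} (2020): 53E20, 53C25, 53D18

\medskip
\noindent\textit{Keywords:} Generalized Ricci flow, Solitons, Stability, Casimir operators
\end{abstract}

\section{Introduction}

Generalized Ricci solitons are the counterpart of Einstein metrics in the
presence of a closed torsion form. Fix a closed $3$-form $H_0$ on a compact
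manifold $M$. For a Riemannian metric $g$ and a $2$-form $b$ put $H=H_0+db$. The
\emph{generalized Ricci flow} is
\[\partial_tg=-2\Ric+\tfrac12H^2,\qquad\partial_tb=-d^\ast H,\]
where $H^2_{ij}=\sum_{k,l}H_{ikl}H_{jkl}$. Up to gauge transformations, that is,
diffeomorphisms and closed $2$-forms, it is the gradient flow of
\[\lambda(g,b)=\inf\Big\{\int_M\big(\scal-\tfrac1{12}|H|^2+|df|^2\big)e^{-f}\vol_g\ :\
\int_Me^{-f}\vol_g=1\Big\},\]
with $|H|^2=\sum H_{ijk}^2$ (see \cite{OSW},\cite{GFS}). The critical points of
$\lambda$ are the \emph{steady generalized Ricci solitons}, or \emph{solitons}
for short. They satisfy
\[\Ric-\tfrac14H^2+\nabla^2f=0,\qquad d^\ast H+\nabla f\lrcorner H=0\]
with the minimizing function $f$. A variation of $(g,b)$ is a $2$-tensor
$h=\dot g+\dot b$. We call it \emph{transverse} if it is orthogonal in
$L^2(e^{-f}\vol_g)$ to the gauge directions. Such tensors are tangent to a slice
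for the gauge group \cite{RT},\cite{Lee}. A soliton is \emph{linearly stable} if
$\lambda''\leq0$, and \emph{strictly stable} if $\lambda''(h,h)<0$ for every
transverse $h\neq0$. Lee \cite{Lee} proved that a linearly stable soliton whose
transverse null directions are all integrable is a local maximum of $\lambda$
and is \emph{dynamically stable}: the flow starting close enough to it exists
for all time, stays close and converges, modulo gauge. This applies in
particular to every strictly stable soliton.

For $H=0$ the solitons are the Ricci-flat metrics, whose stability under the
generalized flow was studied in \cite{RV}. The basic examples with $H\neq0$ are
compact Lie groups with a bi-invariant metric and the Cartan $3$-form. They are
called \emph{Bismut-flat}, because the metric connection with torsion $H$ is
flat. Lee \cite{Lee} obtained linear stability results for them, but their second
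variation has a kernel, so this does not decide the behaviour of the flow.
Recently Fusi, Lafuente and Stanfield \cite{FLS} showed that the standard
Bismut-flat metrics are stable under the flow of \emph{left-invariant} data, and
found other Bismut-flat metrics that are unstable. Solitons that are not
Bismut-flat were constructed by Streets \cite{St} and, on homogeneous spaces, by
Podest\`a and Raffero \cite{PR} and by Lauret and Will \cite{LW}. For some of the
homogeneous ones, stability among invariant metrics was examined in \cite{Gu}.
To our knowledge it has remained open whether any compact simply connected
soliton with $H\neq0$ is stable under arbitrary perturbations.

In this article we answer the question in the affirmative. We equip $\so(n)$ and
$\so(N)$ with the inner products $-\frac12\tr(xy)$, and write $x^L$ and $x^R$ for
the left- and right-invariant vector fields defined by $x\in\so(N)$.

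\begin{satz}[Estimate for the Second Variation]\label{main}\hfill\break
Let $n\geq12$, $N=n(n+1)/2$, and let $H_0$ be the Cartan $3$-form of $\Spin(N)$.
Let $\rho,\sigma:\so(n)\to\so(N)$ be the representations on $\Sym^2\R^n$ and on
$\Lambda^2\R^n\oplus\R^n$. Choose orthonormal bases $(X_i)$ of $\so(n)$ and
$(x_a)$ of $\rho(\so(n))^\perp$, and define a metric $g$ on $\Spin(N)$ by
\[g^{-1}=\sum_a\big(x_a^L\big)^{\otimes2}
+\frac13\sum_i\big(\rho(X_i)^L-\sigma(X_i)^R\big)^{\otimes2}.\]
Then there is a $2$-form $b$ such that $(g,b)$ is a soliton, and every transverse
$h$ satisfies
\[\lambda''(h,h)\leq-\frac{n^2-11n-2}{6(n+2)}\,\|h\|^2.\]
Equality holds for some $h\neq0$. In particular $(g,b)$ is strictly and
dynamically stable.
\end{satz}

\begin{satz}[Instability of the Bismut-Flat Metrics]\label{flat}\hfill\break
On any compact simple Lie group, the bi-invariant Bismut-flat metric is not a
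local maximum of $\lambda$. Modulo gauge, it is the backward limit of a
nonstationary ancient solution of the generalized Ricci flow. On the groups of
Theorem~\ref{main} there is such a solution that is eternal and converges to the
stable soliton.
\end{satz}

A compact simply connected Bismut-flat manifold is a product of simple Lie groups
\cite{AF}. Hence the solitons of Theorem~\ref{main} are not Bismut-flat.

The method comes from the stability theory of Einstein metrics. Koiso \cite{Ko}
used that the Lichnerowicz Laplacian of a symmetric space is a Casimir operator.
Schwahn, Semmelmann and Weingart \cite{SSW} went beyond the symmetric case by
writing the relevant curvature term as a signed sum of Casimir operators of
several subalgebras, and Schwahn \cite{Sch} did the same for the whole Laplacian.
We obtain a formula of this kind for $\lambda''$.

The metrics themselves come from a known construction. They belong to the class
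defined by constant subspaces of a quadratic Lie algebra, whose flow was
described by \v Severa and Valach \cite{SV17}. The curve of metrics in
Section~\ref{sec:sol} is a version of the current--current deformations of
Sfetsos \cite{Sf} and of the two-level flows of LeClair \cite{LC} and
Georgiou--Sfetsos \cite{GS}. Theorem~\ref{flat} is thus a geometric statement of
something familiar to physicists, and the shape of our Casimir formula is the one
suggested by coset conformal field theory \cite{GKO}. What we add is a
differential-geometric proof of that formula and a choice of embeddings for which
it is positive.

Section~\ref{sec:prelim} recalls generalized metrics and Casimir operators.
Section~\ref{sec:var} computes two variations of $\lambda$ in a frame.
Section~\ref{sec:sol} constructs the solitons, proves Theorem~\ref{flat} and
derives the Casimir formula. In Section~\ref{sec:spec} we find the lowest
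eigenvalue of the resulting operator, which gives Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized metrics}

The facts in this subsection are standard, see \cite{GFS}. The bundle
$E=TM\oplus T^\ast M$ has a projection $\pi:E\to TM$, a pairing and a bracket,
\begin{align*}
\langle X+\xi,Y+\eta\rangle&=\tfrac12(\xi(Y)+\eta(X)),\\
[X+\xi,Y+\eta]&=[X,Y]+L_X\eta-Y\lrcorner d\xi+H_0(X,Y,\cdot).
\end{align*}
Let $D_A$ denote differentiation along $\pi(A)$. For a function $\varphi$,
\begin{equation}\label{leibniz}
\begin{aligned}
{}[A,\varphi B]&=\varphi[A,B]+(D_A\varphi)B,\\
\langle[\varphi A,B],C\rangle&=\varphi\langle[A,B],C\rangle
-(D_B\varphi)\langle A,C\rangle+(D_C\varphi)\langle A,B\rangle.
\end{aligned}
\end{equation}
Pairs $(g,b)$ correspond bijectively to orthogonal splittings $E=V_+\oplus V_-$
into a positive and a negative definite subbundle, by
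$V_\pm=\{X+X\lrcorner b\pm gX\}$. We call $V=(V_+,V_-)$ a \emph{generalized
metric}. If $V_\pm$ carries the Euclidean metric $\pm\langle\cdot,\cdot\rangle$,
then $\pi:V_\pm\to(TM,g)$ is an isometry.

All our manifolds are parallelizable. Choose global orthonormal frames $(E_a)$ of
$V_+$ and $(E_{\bar a})$ of $V_-$. Capital indices run through both, repeated
indices are summed, and $D_A$ abbreviates $D_{E_A}$. The functions
\[F_{ABC}=\langle[E_A,E_B],E_C\rangle\]
are totally skew-symmetric. Put $e_a=\pi(E_a)$ and
$\omega_{abc}=g(\nabla_{e_a}e_b,e_c)$. If the second frame is chosen with
$\pi(E_{\bar a})=e_a$, the Koszul formula gives
\begin{equation}\label{koszul}
F_{abc}=\omega_{abc}+\omega_{bca}+\omega_{cab}+\tfrac12H_{abc},\qquad
F_{\bar abc}=\omega_{abc}+\tfrac12H_{abc}.
\end{equation}
By (\ref{leibniz}), $F_{\bar abc}$ is tensorial in $\bar a$.

A section $\gamma=\gamma_{a\bar b}E_a\otimes E_{\bar b}$ of $V_+\otimes V_-$
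defines a skew endomorphism $\Gamma$ of $E$ by
\[\Gamma E_a=\gamma_{a\bar b}E_{\bar b},\qquad\Gamma E_{\bar b}=\gamma_{a\bar b}E_a.\]
The frames $\exp(s\Gamma)E_A$ determine a curve of generalized metrics, whose
initial velocity is $h=-2\gamma$ under the identifications $V_\pm\cong TM$. Put
$\Gamma_{AB}=\langle\Gamma E_A,E_B\rangle$, so that
$\Gamma_{\bar ba}=-\Gamma_{a\bar b}=\gamma_{a\bar b}$. Regarding $F$ as a tensor,
we get from (\ref{leibniz})
\begin{equation}\label{Fdot}
\begin{aligned}
\dot F_{ABC}={}&F(\Gamma E_A,E_B,E_C)+F(E_A,\Gamma E_B,E_C)+F(E_A,E_B,\Gamma E_C)\\
&+D_A\Gamma_{BC}+D_B\Gamma_{CA}+D_C\Gamma_{AB}.
\end{aligned}
\end{equation}
Infinitesimal gauge transformations act by $[\xi,\cdot\,]$ for sections $\xi$ of
$E$, and by closed $2$-forms. On a compact semisimple group every closed $2$-form
is exact, so there the first kind is enough.

\subsection{Compact Lie groups}

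Let $G$ be a compact simple Lie group with an invariant inner product $Q$ on
$\g$. We normalize the Cartan form by $H_0(x^L,y^L,z^L)=-Q([x,y],z)$. Give the Lie
algebra $\dd=\g\oplus\g$ the pairing $Q\oplus(-Q)$. The map
\[(x,y)\longmapsto x^L-y^R+Q(x^L+y^R,\cdot)\]
trivializes $E$ as $G\times\dd$ and preserves pairings and brackets \cite{ABM}.
The signs can be checked from (\ref{koszul}): a left-invariant frame of $(G,Q)$
has $\omega=-\frac12H_0$, so $F_{abc}=-(H_0)_{abc}$ and $F_{\bar abc}=0$, and
inversion in $G$ gives the right-invariant case.

Thus any splitting $\dd=V_+\oplus V_-$ into orthogonal definite subspaces is a
generalized metric on $G$, which we call \emph{constant}. It has a frame in
$\dd$, for which the $F_{ABC}$ are constants and $[D_A,D_B]=D_{[E_A,E_B]}$. Each
$D_A$ is then skew-adjoint with respect to the Haar probability measure $\mu_0$.
The splitting $V_+=\g\oplus0$, $V_-=0\oplus\g$ is the Bismut-flat metric $(Q,0)$.

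\subsection{Casimir operators}

Let $(X_i)$ be an orthonormal basis of a compact Lie algebra with invariant inner
product, and let $\tau$ be a representation. With $\tau_i=\tau(X_i)$, its Casimir
operator is $\Cas[\tau]=-\sum_i\tau_i^2$. By Freudenthal's formula it acts on the
irreducible module of highest weight $\nu$ as
\begin{equation}\label{freud}
c(\nu)=|\nu|^2+2\langle\nu,\delta\rangle,
\end{equation}
where $\delta$ is half the sum of the positive roots. For $\so(n)$ with the inner
product $-\frac12\tr(xy)$ this becomes
\begin{equation}\label{freudso}
c(\nu)=\sum_i\nu_i(\nu_i+n-2i),\qquad|\delta|^2=\tfrac1{24}n(n-1)(n-2).
\end{equation}
We reserve $\Cas^\g$ for the Casimir operator of $(\g,Q)$ acting on functions on
$G$ through left-invariant vector fields. On the Peter--Weyl summand of highest
weight $\Lambda$ it is the constant given by (\ref{freud}).

\section{Variational formulae}\label{sec:var}

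Let $\FF(V,\mu)$ be the integral in the definition of $\lambda$, viewed as a
function of $V$ and the probability measure $\mu=e^{-f}\vol_g$. Put
$\theta_A=\dv_\mu\pi(E_A)$. The first two lemmas are known in generalized geometry
(cf.~\cite{SV20}). We include the proofs, since all later signs depend on them.

\begin{lem}\label{func}
$\displaystyle\FF(V,\mu)=\int_M\Big(\theta_a\theta_a+\tfrac16F_{abc}F_{abc}
-\tfrac12F_{\bar abc}F_{\bar abc}\Big)\,\mu$.
\end{lem}
\begin{proof}
Sum the identity
$\Ric(Y,Y)=\dv\nabla_YY-Y(\dv Y)-\tr(\nabla Y\circ\nabla Y)$ over $Y=e_a$. With
$W=(\dv e_a)e_a=-\nabla_{e_a}e_a$ the result is
\[\scal=-2\dv W+(\dv e_a)(\dv e_a)+\omega_{abc}\omega_{bca}.\]
Since $\theta_a=\dv e_a-e_a(f)$, an integration by parts yields
\[\int_M(\scal+|df|^2)\,\mu=\int_M(\theta_a\theta_a+\omega_{abc}\omega_{bca})\,\mu.\]
Finally, (\ref{koszul}) gives
$\frac16F_{abc}F_{abc}-\frac12F_{\bar abc}F_{\bar abc}
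=\omega_{abc}\omega_{bca}-\frac1{12}|H|^2$.
\end{proof}

\begin{lem}\label{first}
For fixed $\mu$, the derivative of $\FF$ in the direction $\gamma$ is
$-2\int_M\gamma_{a\bar b}\RR_{a\bar b}\,\mu$, where
\[\RR_{a\bar b}=D_{\bar b}\theta_a+(D_c+\theta_c)F_{\bar bca}
+F_{\bar cad}F_{\bar c\bar bd}.\]
\end{lem}
\begin{proof}
We have $\dot\theta_a=(D_{\bar b}+\theta_{\bar b})\gamma_{a\bar b}$. By
(\ref{Fdot}) and skew-symmetry,
\begin{align*}
\tfrac13F_{abc}\dot F_{abc}&=\gamma_{a\bar d}F_{abc}F_{\bar dbc},\\
F_{\bar abc}\dot F_{\bar abc}&=F_{\bar abc}\big(\gamma_{d\bar a}F_{dbc}
+2\gamma_{b\bar d}F_{\bar a\bar dc}-2D_b\gamma_{c\bar a}\big).
\end{align*}
In the difference of these two expressions, the first cancels against the first
term of the second. Now use Lemma~\ref{func} and integrate by parts, noting that
$D_A$ has adjoint $-D_A-\theta_A$.
\end{proof}

\begin{kor}\label{const}
For a constant generalized metric $V$ on $G$, the minimizing measure is $\mu_0$,
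and
\[\lambda(V)=\tfrac16F_{abc}F_{abc}-\tfrac12F_{\bar abc}F_{\bar abc},\qquad
\RR_{a\bar b}=F_{\bar cad}F_{\bar c\bar bd}.\]
It is a soliton if and only if $\RR=0$.
\end{kor}
\begin{proof}
In Lemma~\ref{func} only the nonnegative term $\theta_a\theta_a$ depends on $\mu$,
and it vanishes for $\mu_0$. The derivative of $\lambda$ is that of $\FF$ with the
minimizer held fixed.
\end{proof}

From now on $V$ is constant. A variation $\gamma$ is then an arbitrary smooth
function $G\to V_+\otimes V_-$, with components
$\gamma_a=\gamma_{a\bar b}E_{\bar b}\in V_-$ and
$\gamma_{\bar b}=\gamma_{a\bar b}E_a\in V_+$. We write $(\cdot,\cdot)$ for the
$L^2(\mu_0)$-product formed with the Euclidean metrics on $V_\pm$. For $A\in\dd$
let $A_\pm$ be its components, and let $T_A^\pm$ be the compression of $\ad A$ to
$V_\pm$. These skew endomorphisms are given by
\[T^+_AE_a=F_{Aad}E_d,\qquad T^-_AE_{\bar a}=-F_{A\bar a\bar d}E_{\bar d},\]
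and we let each act on its own factor of $V_+\otimes V_-$. Define
\begin{gather*}
\nabla_c=D_c+T_c^-,\qquad\bar\nabla_{\bar c}=D_{\bar c}+T^+_{\bar c},\qquad
\delta_+\gamma=\nabla_c\gamma_c,\qquad\delta_-\gamma=\bar\nabla_{\bar c}\gamma_{\bar c},\\
K^-_{ca}=[T_c^-,T_a^-]-T^-_{[E_c,E_a]_+},\qquad
K^+_{\bar c\bar b}=[T^+_{\bar c},T^+_{\bar b}]-T^+_{[E_{\bar c},E_{\bar b}]_-}.
\end{gather*}
By (\ref{leibniz}), any section $\xi$ satisfies
$\langle[\xi,E_a],E_{\bar b}\rangle=(\bar\nabla_{\bar b}\xi_+)_a+(\nabla_a\xi_-)_{\bar b}$.
Therefore $\gamma$ is transverse exactly when $\delta_+\gamma=0$ and
$\delta_-\gamma=0$.

\begin{lem}\label{second}
Let $V$ be a constant soliton. Define the self-adjoint operator $\LL$ by
\[(\gamma,\LL\gamma)=\sum_c\|\nabla_c\gamma\|^2+\sum_{\bar c}\|T^+_{\bar c}\gamma\|^2
-2(\gamma,T^+_{\bar c}D_{\bar c}\gamma)+(\gamma_a,K^-_{ca}\gamma_c)
+(\gamma_{\bar b},K^+_{\bar c\bar b}\gamma_{\bar c}).\]
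Then every transverse $\gamma$ satisfies
$\lambda''(\gamma,\gamma)\leq-2(\gamma,\LL\gamma)$, with equality if $\gamma$ is
constant.
\end{lem}
\begin{proof}
Along the curve $V_s$ determined by $\gamma$ we have
$\lambda(V_s)\leq\FF(V_s,\mu_0)$. Equality holds at $s=0$, and by
Corollary~\ref{const} it holds for all $s$ if $\gamma$ is constant. The velocity
of the curve has the same components $\gamma_{a\bar b}$ in each frame
$\exp(s\Gamma)E_A$. By Lemma~\ref{first} the second derivative of
$\FF(V_s,\mu_0)$ at $0$ is therefore $-2(\gamma,\dot\RR)$. So it suffices to prove
\begin{equation}\label{wbf}
(\gamma,\dot\RR)=(\gamma,\LL\gamma)-\|\delta_+\gamma\|^2-\|\delta_-\gamma\|^2.
\end{equation}
Put $p=D_{\bar c}\gamma_{\bar c}$ and $q=T^+_{\bar c}\gamma_{\bar c}$, so that
$\delta_-\gamma=p+q$ and $\dot\theta_a=p_a$. Formula (\ref{Fdot}) reads
\begin{align*}
-\dot F_{\bar bca}E_{\bar b}&=\nabla_c\gamma_a-\nabla_a\gamma_c-F_{cad}\gamma_d=:\Omega_{ca},\\
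\dot F_{\bar c\bar bd}E_d&=\bar\nabla_{\bar c}\gamma_{\bar b}-\bar\nabla_{\bar b}\gamma_{\bar c}
+F_{\bar c\bar b\bar e}\gamma_{\bar e}=:\bar\Omega_{\bar c\bar b}.
\end{align*}
Since $\theta=0$ and $F$ is constant at $s=0$,
\[\dot\RR_{a\bar b}=D_{\bar b}p_a+p_cF_{\bar bca}+D_c\dot F_{\bar bca}
+\dot F_{\bar cad}F_{\bar c\bar bd}+F_{\bar cad}\dot F_{\bar c\bar bd}.\]
Paired with $\gamma$, these five terms give, in order,
\[-\|p\|^2,\quad-(p,q),\quad(D_c\gamma_a,\Omega_{ca}),\quad
(T^-_c\gamma_a,\Omega_{ca}),\quad(T^+_{\bar c}\gamma_{\bar b},\bar\Omega_{\bar c\bar b}).\]
The third and fourth add up to
\[(\nabla_c\gamma_a,\Omega_{ca})=\sum_c\|\nabla_c\gamma\|^2-\|\delta_+\gamma\|^2
+\big(\gamma_a,([\nabla_c,\nabla_a]-F_{cad}\nabla_d)\gamma_c\big).\]
From $[E_c,E_a]=F_{cad}E_d-F_{ca\bar d}E_{\bar d}$ we obtain
$[\nabla_c,\nabla_a]-F_{cad}\nabla_d=K^-_{ca}-F_{ca\bar d}D_{\bar d}$. Hence the
last summand equals
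$(\gamma_a,K^-_{ca}\gamma_c)-(\gamma,T^+_{\bar d}D_{\bar d}\gamma)$.

The fifth term is the sum of
\begin{align*}
(T^+_{\bar c}\gamma_{\bar b},\bar\nabla_{\bar c}\gamma_{\bar b})
&=\sum_{\bar c}\|T^+_{\bar c}\gamma\|^2-(\gamma,T^+_{\bar c}D_{\bar c}\gamma),\\
-(T^+_{\bar c}\gamma_{\bar b},\bar\nabla_{\bar b}\gamma_{\bar c})
&=-(p,q)-\|q\|^2+(\gamma_{\bar b},[T^+_{\bar c},T^+_{\bar b}]\gamma_{\bar c}),\\
F_{\bar c\bar b\bar e}(T^+_{\bar c}\gamma_{\bar b},\gamma_{\bar e})
&=-\big(\gamma_{\bar b},T^+_{[E_{\bar c},E_{\bar b}]_-}\gamma_{\bar c}\big).
\end{align*}
Adding all contributions proves (\ref{wbf}).
\end{proof}

\section{The solitons associated with two embeddings}\label{sec:sol}

Let $\uu$ be a compact simple Lie algebra with an invariant inner product and an
orthonormal basis $(X_i)$. Write $[X_i,X_j]=c_{ijm}X_m$ and
$|c|^2=c_{ijm}c_{ijm}$. Let $\rho,\sigma:\uu\to\g$ be two embeddings, with
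\[Q(\rho X,\rho X)=k|X|^2,\qquad Q(\sigma X,\sigma X)=l|X|^2,\qquad k\geq l>0.\]

\begin{defn}\label{curve}
For $t\geq0$ with $\kappa_t:=k-lt^2>0$, let $V(t)$ be the constant generalized
metric $V_\pm=\uu_\pm\oplus\m_\pm$, where
\begin{align*}
\uu_+&=\{(\rho X,t\sigma X):X\in\uu\},&\m_+&=\rho(\uu)^\perp\oplus0,\\
\uu_-&=\{(tl\rho X,k\sigma X):X\in\uu\},&\m_-&=0\oplus\sigma(\uu)^\perp.
\end{align*}
\end{defn}

The four subspaces are mutually orthogonal. Orthonormal bases of $\uu_+$ and
$\uu_-$ are
\begin{equation}\label{bases}
E_i=\frac{(\rho X_i,t\sigma X_i)}{\sqrt{\kappa_t}},\qquad
E_{\bar\imath}=\frac{(tl\rho X_i,k\sigma X_i)}{\sqrt{kl\kappa_t}}.
\end{equation}
The sum $\uu_+\oplus\uu_-=\rho(\uu)\oplus\sigma(\uu)$ is a subalgebra that
preserves $\m_+$ and $\m_-$, and $[\m_+,\m_-]=0$. Note that $V(0)$ is the
Bismut-flat metric. Let $\alpha$ be the representation of $\uu$ on $V_+$ that is
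$\ad\circ\rho$ on $\m_+$ and \emph{trivial} on $\uu_+$.

\begin{lem}\label{along}
At each $V(t)$ the gradient of $\lambda$ is tangent to the curve, and
\[\frac d{dt}\lambda(V(t))=2|c|^2\,\frac{kl\,t^2(1-t)(k-lt)}{(k-lt^2)^4}.\]
In particular $V(1)$ is a soliton if $k>l$.
\end{lem}
\begin{proof}
By the bracket relations above, $F_{\bar cad}$ vanishes unless
$E_{\bar c}\in\uu_-$ and $E_a,E_d$ lie in the same summand of $V_+$. Likewise
$F_{\bar c\bar bd}$ vanishes unless $E_d\in\uu_+$ and $E_{\bar c},E_{\bar b}$ lie
in the same summand of $V_-$. So $\RR\in\uu_+\otimes\uu_-$. In the bases
(\ref{bases}) it is a multiple of $c_{mij'}c_{mjj'}$, hence of $\delta_{ij}$,
because $\uu$ is simple. The velocity of $V(t)$ is a nonzero multiple of the same
tensor. This proves the first claim.

The components of $F$ on $\m_+\times\m_+\times\m_+$ do not depend on $t$. The
other components that enter Corollary~\ref{const} are, for $E_a,E_b\in\m_+$,
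\begin{align*}
F_{ijm}&=\frac{k-lt^3}{\kappa_t^{3/2}}\,c_{ijm},&
F_{iab}&=\frac{\langle\alpha_iE_a,E_b\rangle}{\sqrt{\kappa_t}},\\
F_{\bar\imath jm}&=\frac{\sqrt{kl}\,t(1-t)}{\kappa_t^{3/2}}\,c_{ijm},&
F_{\bar\imath ab}&=\frac{tl\,\langle\alpha_iE_a,E_b\rangle}{\sqrt{kl\kappa_t}}.
\end{align*}
The right column contributes $\frac1{2k}\sum_i|\alpha_i|^2$ to $\lambda$, which is
also independent of $t$. Thus
\[\lambda(V(t))=\mathrm{const}
+\frac{|c|^2}6\cdot\frac{(k-lt^3)^2-3kl\,t^2(1-t)^2}{(k-lt^2)^3},\]
and differentiation gives the formula.
\end{proof}

\paragraph{Proof of Theorem~\ref{flat}.}
Take $\uu=\g$ and $\rho=\sigma=\operatorname{Id}$. By Lemma~\ref{along}, $\lambda$
is strictly increasing along $V(t)$, $0\leq t<1$, so $V(0)$ is not a local
maximum. The gradient flow restricts to a smooth ordinary differential equation
for $t$, whose right-hand side vanishes at $0$ and is positive on $(0,1)$. Its
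solutions in $(0,1)$ are ancient and tend to $0$ backwards in time.

For any pair of embeddings with $k>l$, the right-hand side is smooth on $[0,1]$,
positive inside, and zero at both ends. The solution is then eternal and joins
$V(0)$ to $V(1)$. We will see in Section~\ref{sec:spec} that the soliton of
Theorem~\ref{main} is such a $V(1)$.\qed

\medskip

Now assume $k>l$, and put $V=V(1)$ and $\kappa=k-l$. Then $\uu_+$ is a subalgebra
of $\dd$, so it preserves $V_-$. Let $\beta$ be the resulting representation of
$\uu$ on $V_-$, that is, $\beta_i=\ad(\rho X_i,\sigma X_i)$. It is equivalent to
$\ad\circ\sigma$ on $\g$. Two more representations of $\uu$ act on functions on
$G$, namely
\[P_i=D_{(\rho X_i,0)},\qquad S_i=D_{(0,\sigma X_i)}.\]
The four representations $P,S,\alpha,\beta$ on $C^\infty(G,V_+\otimes V_-)$
commute with one another and with $\Cas^\g$.

\begin{lem}\label{casimir}
At the soliton $V(1)$,
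\[\LL=\Cas^\g-\frac1k\Cas[P+\alpha]+\frac1\kappa\Cas[P+\alpha+S+\beta].\]
\end{lem}
\begin{proof}
The bracket relations show that $T^-_A=0$ for $A\in\m_+$ and $T^+_A=0$ for
$A\in\m_-$. Since $[\uu_-,\uu_+]\subset\uu_-$, the operators $T^+_{\bar\imath}$
vanish on $\uu_+$. Hence
\[\nabla_i=\frac{P_i+S_i+\beta_i}{\sqrt\kappa},\qquad
T^+_{\bar\imath}=\frac{l\alpha_i}{\sqrt{kl\kappa}},\qquad
D_{\bar\imath}=\frac{lP_i+kS_i}{\sqrt{kl\kappa}}.\]
For $E_c\in\m_+$ we have $\nabla_c=D_c$, and the sum of $-D_c^2$ over these $c$ is
$\Cas^\g+\frac1kP_iP_i$.

We claim that, with $\cdot$ denoting the Euclidean product on $V_\pm$,
\begin{equation}\label{curv}
K^-_{ca}=-\frac1\kappa(\alpha_iE_c\cdot E_a)\,\beta_i,\qquad
K^+_{\bar c\bar b}=-\frac1\kappa(\beta_iE_{\bar c}\cdot E_{\bar b})\,\alpha_i.
\end{equation}
Both sides of the first identity vanish if $E_c$ or $E_a$ lies in $\uu_+$. If both
lie in $\m_+$, their bracket equals
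$\frac1k(\alpha_iE_c\cdot E_a)(\rho X_i,0)$ modulo $\m_+$. As
$(\rho X,0)_+=\frac k\kappa(\rho X,\sigma X)$, the identity follows.

Both sides of the second identity vanish if one vector lies in $\uu_-$ and the
other in $\m_-$. If both lie in $\m_-$, their bracket equals
$\frac1l(\beta_iE_{\bar c}\cdot E_{\bar b})(0,\sigma X_i)$ modulo $\m_-$, and we
use $(0,\sigma X)_-=\frac1\kappa(l\rho X,k\sigma X)$. If both lie in $\uu_-$, we
use
\[(l^2\rho X,k^2\sigma X)_-=(k+l)(l\rho X,k\sigma X),\]
which gives
\[K^+_{\bar\imath\bar\jmath}=\frac{l^2-(k+l)l}{kl\kappa}\,c_{ijm}\alpha_m
=-\frac1\kappa\,c_{ijm}\alpha_m.\]
This proves (\ref{curv}).

Each of the two curvature terms in Lemma~\ref{second} therefore contributes
$-\frac1\kappa\alpha_i\beta_i$ to $\LL$, and altogether
\[\LL=\Cas^\g+\frac1kP_iP_i-\frac1\kappa\sum_i(P_i+S_i+\beta_i)^2
-\frac l{k\kappa}\alpha_i\alpha_i-\frac2{k\kappa}\alpha_i(lP_i+kS_i)
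-\frac2\kappa\alpha_i\beta_i.\]
Because $\frac1k-\frac1\kappa=-\frac l{k\kappa}$, this is the expansion of
\[\Cas^\g+\frac1k\sum_i(P_i+\alpha_i)^2
-\frac1\kappa\sum_i(P_i+\alpha_i+S_i+\beta_i)^2.\qedhere\]
\end{proof}

\section{The spectrum of the stability operator}\label{sec:spec}

The only negative term in Lemma~\ref{casimir} has coefficient $1/k$, while one of
the positive terms has coefficient $1/(k-l)$. We therefore look for embeddings
with $k-l$ small compared to $k$. We also need $\alpha$ and $\beta$ to have no
irreducible summand in common, since otherwise the last term has a kernel on the
constant tensors.

Let $\uu=\so(n)$ with $n\geq8$, let $G=\Spin(N)$ with $N=n(n+1)/2$, and let
$\rho,\sigma$ be as in Theorem~\ref{main}. The trace forms of $\Sym^2\R^n$ and
$\Lambda^2\R^n$ are $n+2$ and $n-2$ times that of $\R^n$. So
\[k=n+2,\qquad l=n-1,\qquad\kappa=3.\]
By (\ref{bases}), the Riemannian metric of $V(1)$ is the metric $g$ of
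Theorem~\ref{main}. We will show that the lowest eigenvalue of $\LL$ is
\[\varepsilon_n=\frac{n-1}3-\frac{4n}{n+2}=\frac{n^2-11n-2}{3(n+2)}.\]
Since $\LL$ preserves the Peter--Weyl decomposition, we treat each summand
separately.

\paragraph{Decomposition of $V_+$ and $V_-$.}
We label irreducible $\so(n)$-modules by partitions. The usual branching rules
give
\begin{align*}
\Lambda^2(\Sym^2\R^n)&=[1,1]\oplus[2]\oplus[3,1],\\
\Lambda^2(\Lambda^2\R^n\oplus\R^n)&=[1]\oplus2\,[1,1]\oplus[1,1,1]\oplus[2,1]\oplus[2,1,1].
\end{align*}
In the first line $[1,1]=\rho(\uu)$, and $\alpha$ is trivial on the corresponding
summand $\uu_+$. The second line is the decomposition of $\beta$.
Table~\ref{tab} lists the summands together with their Casimir eigenvalues from
(\ref{freudso}). No type occurs in both $\alpha$ and $\beta$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc|ccccc}
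&\multicolumn{3}{c|}{$(V_+,\alpha)$}&\multicolumn{5}{c}{$(V_-,\beta)$}\\\hline
type&trivial&$[2]$&$[3,1]$&$[1]$&$[1,1]$&$[1,1,1]$&$[2,1]$&$[2,1,1]$\\
Casimir&$0$&$2n$&$4n$&$n-1$&$2n-4$&$3n-9$&$3n-3$&$4n-8$
\end{tabular}
\caption{The irreducible summands of $V_+$ and $V_-$.}
\label{tab}
\end{table}

\paragraph{Constant tensors.}
On these $\Cas^\g$, $P$ and $S$ vanish, so
\[\LL=\frac13\Cas[\alpha+\beta]-\frac1{n+2}\Cas[\alpha].\]
All the modules in Table~\ref{tab} are self-dual, so $V_+\otimes V_-$ has no
trivial summand. By (\ref{freudso}), a nontrivial tensor representation has
Casimir eigenvalue at least $n-1$. As $\Cas[\alpha]\leq4n$, we obtain
$\LL\geq\varepsilon_n$.

The module $[3,1]$ occurs in $[2,1]\otimes[1]$. Hence there is a copy of $[1]$ in
$[3,1]\otimes[2,1]\subset\m_+\otimes\m_-$, and on it $\LL=\varepsilon_n$. A
constant tensor in $\m_+\otimes\m_-$ is transverse, because $T^-_A=0$ for
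$A\in\m_+$ and $T^+_A=0$ for $A\in\m_-$.

\paragraph{The remaining Fourier modes.}
Consider the Peter--Weyl summand of highest weight $\Lambda\neq0$, and let
$r=\lfloor N/2\rfloor$. Both for tensor and for spinor weights we have
$|\Lambda|\geq1$. The sequences $|\Lambda_i|$ and $N-2i$ are nonincreasing, so
Chebyshev's sum inequality gives
\[\Cas^\g=|\Lambda|^2+\sum_{i=1}^r|\Lambda_i|(N-2i)
\geq|\Lambda|^2+(N-r-1)\sum_{i=1}^r|\Lambda_i|
\geq|\Lambda|^2+\frac{N-2}2\,|\Lambda|.\]

Let $\nu$ be a highest weight of $P+\alpha$ on this summand. It is the sum of a
weight of $P$ and a weight of $\alpha$. The first is the pullback under $\rho$ of
a weight of length at most $|\Lambda|$, so its length is at most
$\sqrt k\,|\Lambda|$. The second has length at most $\sqrt{10}\leq\sqrt k$.
Moreover $|\delta|\leq\frac n4\sqrt k$ by (\ref{freudso}). Now (\ref{freud})
yields
\[\frac{c(\nu)}k\leq(|\Lambda|+1)^2+\frac n2(|\Lambda|+1)
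\leq|\Lambda|^2+(n+3)|\Lambda|.\]
Discarding the last, nonnegative term in Lemma~\ref{casimir}, we conclude that on
this summand
\[\LL\geq\Big(\frac{N-2}2-n-3\Big)|\Lambda|\geq\frac{n^2-3n-16}4
>\frac{n-1}3>\varepsilon_n.\]

\paragraph{Proof of Theorem~\ref{main}.}
By Lemma~\ref{along}, $V(1)$ is a soliton. Its Riemannian metric is $g$, and we
let $b$ be its $2$-form. We have shown that $\LL\geq\varepsilon_n$ on all of
$C^\infty(G,V_+\otimes V_-)$. For transverse $h=-2\gamma$, Lemma~\ref{second}
gives
\[\lambda''(h,h)\leq-2\varepsilon_n\|\gamma\|^2=-\frac{n^2-11n-2}{6(n+2)}\,\|h\|^2.\]
Equality holds on the constant transverse tensors of type $[1]$ found above. Since
$\varepsilon_n>0$ for $n\geq12$, the soliton is strictly stable. Dynamical
stability follows from the theorem of Lee quoted in the introduction.\qed

\begin{bem}
The bound on $n$ is sharp. For $8\leq n\leq11$ the soliton still exists, but
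$\varepsilon_n<0$, and the same constant tensors are destabilizing directions.
The smallest stable member of the family thus lives on $\Spin(78)$, of dimension
$3003$.For the Bismut-flat metric $V(0)$, Lemma~\ref{second} gives $\LL=\Cas^\g$. That
metric is therefore linearly stable, with null directions $\g\otimes\g$, and the
instability in Theorem~\ref{flat} appears only at third order. The metrics $V(t)$
are in general not left-invariant, so this does not conflict with \cite{FLS}.
\end{bem}

\end{document}
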